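\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\Ffour}{\mathbb F_4}
\newcommand{\cF}{\mathcal F}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\begin{frontmatter}

\title{The structure of even vf-safe delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vf-safe delta-matroids are those that admit every operation of twisted duality, and the even ones play the role of orientable ribbon graphs. We determine all even vf-safe delta-matroids. They are built by direct sums and $2$-sums from even binary delta-matroids, twists of quaternary matroids, and twists of ten matroids derived from the Steiner system $S(5,6,12)$. Up to twisting, the class has exactly four excluded minors among even delta-matroids, and almost all of its members are binary. The main step is a decomposition theorem: a $3$-connected even delta-matroid that is neither binary nor a twisted matroid has a minor with four elements and seven feasible sets. Evenness cannot be dropped, since we construct $2^{n^2/2-O(n)}$ vf-safe delta-matroids on $n$ elements that are $3$-connected and not quaternary.
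\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Bouchet's delta-matroids \cite{Bouchet1987} are related to ribbon graphs much as matroids are related to graphs. Under this correspondence, orientability becomes evenness, while partial duals and partial Petrials become twists and loop complementations \cite{CMNR1,CMNR2}. Loop complementation can destroy the exchange axiom. Brijder and Hoogeboom therefore singled out the \emph{vf-safe} delta-matroids, for which no sequence of the two operations does so, and identified them with tight $3$-matroids \cite{BH2013,BH2014}.

Li, Jin and Yan \cite{LJY} recently carried the Fano framework of Dunshee and Ellingham \cite{DE} from embedded graphs to binary delta-matroids. Dunshee and Ellingham had also asked about vf-safe delta-matroids, and there an example in \cite{LJY}, a twisted dual of $U_{2,4}$, shows that the theorem fails. This raises a more basic question.

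\begin{problem}\label{prob:main}
Describe the vf-safe delta-matroids. How far can they be from binary?
\end{problem}

Binary delta-matroids are vf-safe \cite{BH2013}. So are the \emph{quaternary} ones, which come from Hermitian matrices over $\Ffour$ and include the quaternary matroids \cite{BHq}. Brijder and Hoogeboom conjectured that the excluded minors for vf-safe matroids are $U_{2,6}$, $U_{4,6}$, $P_6$, $F_7^-$ and $(F_7^-)^*$ \cite{BH2013,BH2014}. Bonin, Chun and Noble \cite{BCN} characterized vf-safety by one excluded $3$-minor up to twisted duality. That characterization uses a third minor operation and does not say how the members of the class are built. For ordinary minors, they report that a computer search finds many obstructions with little visible pattern.

We solve Problem~\ref{prob:main} for even delta-matroids, and hence for all delta-matroids with an even twisted dual. In the language of \cite{Brijder2018}, this classifies the tight $3$-matroids that have an orienting transversal. Put
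\[
S_4:=\bigl(\{1,2,3,4\},\ \{\varnothing,12,13,14,23,24,34\}\bigr).
\]
Theorem~\ref{thm:main} states that the following are equivalent for an even delta-matroid $D$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D$ is vf-safe;
\item no minor of $D$ is isomorphic to a twist of $S_4$, $U_{2,6}$, $P_6$ or $F_7^-$;
\item $D$ is built by direct sums and $2$-sums from even binary delta-matroids, twists of quaternary matroids, and twists of ten sporadic matroids.
\end{enumerate}
It follows that all but an exponentially small proportion of even vf-safe delta-matroids are binary, so the framework of \cite{LJY} applies to almost all of them. We also obtain the excluded minors for even quaternary delta-matroids.

For matroids, the equivalence of (i) and (ii) is the conjecture above. We derive that case by a short calculation from a theorem of Geelen, Oxley, Vertigan and Whittle \cite{GOVW}. The main work lies in passing from matroids to delta-matroids. Bouchet and Duchamp \cite{BD} showed that $S_4$ and $U_{2,4}$ are the two even obstructions to binary representability. We determine what happens when only $S_4$ is excluded: for $3$-connected even $D$,
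\[
D\text{ has no $S_4$-minor}
\quad\Longleftrightarrow\quad
D\text{ is binary or a twisted matroid}.
\]
This result, Theorem~\ref{thm:decomposition}, assumes neither vf-safety nor representability.

Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:criteria} gives two criteria for vf-safety, and Section~\ref{sec:decomposition} proves the decomposition theorem. The structure theorem and its consequences are in Section~\ref{sec:structure}. We do not classify the vf-safe delta-matroids that have no even twisted dual. Section~\ref{sec:odd} shows that any such classification needs infinitely many $3$-connected pieces that are not quaternary.

\section{Preliminaries}\label{sec:prelim}

Ground sets are finite, and we often omit the braces around a singleton. For matroid terminology and the named matroids we follow \cite{Oxley}. A matroid is identified with its family of bases.

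\subsection{Delta-matroids and minors}

A \emph{delta-matroid} $D=(E,\cF)$ consists of a set $E$ and a nonempty family $\cF$ of \emph{feasible} subsets satisfying the \emph{exchange axiom}: if $F,F'\in\cF$ and $u\in F\sd F'$, then $F\sd\{u,v\}\in\cF$ for some $v\in F\sd F'$. It is \emph{even} if $|F\sd F'|$ is always even. The \emph{twist} $D*X$ has feasible sets $F\sd X$, where $F\in\cF$. The \emph{loop complementation} $D+e$ has the family $\cF\sd\{F\cup e:e\notin F\in\cF\}$, and $D+X$ applies this to each $e\in X$. These operations are the \emph{vertex flips}, and the set systems they produce from $D$ are its \emph{twisted duals}. We call $D$ \emph{vf-safe} if all its twisted duals are delta-matroids.

A \emph{loop} lies in no feasible set and a \emph{coloop} lies in all of them. The deletion $D\setminus e$ keeps the feasible sets avoiding $e$, and the contraction $D/e$ keeps the sets $F-e$ with $e\in F\in\cF$. If one of these families is empty, it is replaced by the other. Repeated deletion and contraction give the \emph{minors} of $D$. An \emph{$N$-minor} is a minor isomorphic to a twist of $N$.

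For a square matrix $A$ indexed by $E$, let $D(A)$ consist of the sets $X$ for which the principal submatrix $A[X]$ is nonsingular. The twists of $D(A)$ are \emph{binary} if $A$ is symmetric over $\Ftwo$. They are \emph{quaternary} if $A$ is Hermitian over $\Ffour$, with conjugation $\bar a=a^2$. In both cases every principal minor is $0$ or $1$.

\begin{lemma}[\cite{BHq}]\label{lem:quaternary}
Quaternary delta-matroids are closed under vertex flips, and so are vf-safe. If $D$ is quaternary and $B$ is feasible, then $D*B=D(A)$ for a Hermitian matrix $A$. A matroid is a quaternary delta-matroid if and only if it is representable over $\Ffour$.
\end{lemma}

The second assertion shows that the class is also closed under minors.

\begin{lemma}[\cite{BD}]\label{lem:BD}
An even delta-matroid is binary if and only if it has no $S_4$-minor and no $U_{2,4}$-minor.
\end{lemma}

\subsection{Sums and connectivity}

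Let $E$ be partitioned into $X$ and $Y$. Form the matrix over $\Ftwo$ with rows $S\subseteq X$ and columns $T\subseteq Y$ whose entry is $1$ exactly when $S\cup T\in\cF$. Denote its rank by $\rho(X)$. Vertex flips act by row and column operations, so they preserve $\rho$. For $k\in\{1,2\}$, we call $(X,Y)$ a \emph{$k$-separation} if $|X|,|Y|\geq k$ and $\rho(X)\leq k$. If there is no $1$- or $2$-separation, then $D$ is \emph{$3$-connected}.

The feasible sets of a \emph{direct sum} are the unions of one feasible set from each summand. Now let $D_1$ and $D_2$ be even delta-matroids on $X\cup p$ and $Y\cup p$, where $p$ is not a loop or coloop of either. Their \emph{$2$-sum} has feasible sets
\[
(F_1\cup F_2)-p,
\qquad F_i\text{ feasible in }D_i,\quad p\in F_1\sd F_2.
\]
For matroids this is the usual operation; see \cite{MNT} for related constructions on multimatroids. A direct sum has $\rho(X)=1$ and a $2$-sum has $\rho(X)\leq2$. Hence a matroid that is $3$-connected as a delta-matroid is $3$-connected in the usual sense.

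\subsection{Fundamental graphs}

Let $D$ be even and $B\in\cF$. A set $S$ is \emph{$B$-feasible} if $B\sd S\in\cF$. The $B$-feasible subsets of $W\subseteq E$ form a delta-matroid $D_B[W]$, which is a twist of a minor of $D$. The \emph{fundamental graph} $G_B$ has vertex set $E$, and its edges are the $B$-feasible pairs. To \emph{pivot} on an edge $uv$ is to replace $B$ by $B\sd\{u,v\}$. By the exchange axiom, any two feasible sets $F,F'$ are joined by pivots inside $F\sd F'$.

The next lemma collects standard facts; for (a) and (e), compare \cite{Bouchet1989}.

\begin{lemma}\label{lem:graph}
The following hold in $G_B$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $B$-feasible set induces a graph with a perfect matching.
\item If $u\in S$ has exactly one neighbour $v$ in $S$, then $S$ is $B$-feasible if and only if $S-\{u,v\}$ is.
\item Pivoting on $uv$ does not change the neighbours of a vertex adjacent to neither $u$ nor $v$.
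\item Let $xy$ be an edge, let $yy'$ be a nonedge, and let $S\supseteq\{y,y'\}$ be $B$-feasible. Then $\{x,w,y,y'\}$ is $B$-feasible for some $w\in S-\{x,y,y'\}$.
\item $D$ is a twist of a matroid if and only if $G_B$ is bipartite.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $B=\varnothing$. Even delta-matroids satisfy \emph{strong exchange} \cite{Wenzel}: the element $v\neq u$ in the exchange axiom can be chosen so that $F'\sd\{u,v\}$ is feasible as well. Applying this to $S$ and $\varnothing$ gives (a), by induction, and the forward implication of (b).

For the converse in (b), apply strong exchange to $S-\{u,v\}$ and $\{u,v\}$ at $u$. If the second element $w$ differs from $v$, then $S-\{v,w\}$ is feasible, although $u$ has no neighbour in it. Thus $w=v$, and $S$ is feasible. Part (c) follows from (a) and (b). For (d), exchange from $\{x,y\}$ towards $S$ at $y'$.

Finally, the fundamental graphs of a matroid are bipartite. Conversely, if $G_B$ is bipartite with a colour class $R$, then (a) shows that all feasible sets of $D*R$ have size $|R|$. So $D*R$ is a matroid.
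\end{proof}

\subsection{Quaternary and sporadic matroids}

The Steiner system $S(5,6,12)$ defines a self-dual matroid of rank $6$, whose bases are the $6$-sets that are not blocks. We call its minors of rank and corank at least $4$, together with $P_8''$, the \emph{sporadic matroids}. Since its automorphism group is $5$-transitive, there are ten of them. The minor of rank and corank $4$ is $P_8$, and $P_8''$ is obtained by relaxing the two disjoint circuit-hyperplanes of $P_8$.

\begin{theorem}[\cite{GGK}]\label{thm:GGK}
The excluded minors for representability of matroids over $\Ffour$ are $U_{2,6}$, $U_{4,6}$, $P_6$, $F_7^-$, $(F_7^-)^*$, $P_8$ and $P_8''$.
\end{theorem}

\begin{theorem}[\cite{GOVW}]\label{thm:GOVW}
The sporadic matroids are precisely the $3$-connected matroids that are not quaternary and have no minor isomorphic to $U_{2,6}$, $U_{4,6}$, $P_6$, $F_7^-$ or $(F_7^-)^*$.
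\end{theorem}

\section{Characterizations of vf-safety}\label{sec:criteria}

\subsection{Valuations}

Let $\Omega=\{0,1,\infty\}$, and identify subsets of $E$ with points of the cube $\{0,1\}^E\subseteq\Omega^E$. A \emph{face} of $\Omega^E$ is obtained by fixing some coordinates, and a \emph{line} by fixing all but one. A function from $\Omega^E$ to an abelian group is \emph{balanced} if it sums to zero on each line. Every function $\phi$ on the cube has a unique balanced extension. If $x$ equals $1$ on $Y$, equals $\infty$ on $I$, and equals $0$ elsewhere, then
\begin{equation}\label{eq:extension}
\phi(x)=(-1)^{|I|}\sum_{S\subseteq I}\phi(Y\cup S).
\end{equation}
Let $f_D\colon\Omega^E\to\Ftwo$ be the balanced extension of the indicator function of $\cF$. Twisting at $e$ interchanges the states $0$ and $1$ of that coordinate of $f_D$. Loop complementation interchanges $1$ and $\infty$.

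\begin{definition}
A \emph{valuation} is a function $\nu\colon\Omega^E\to\mathbb Z$ with minimum $0$ whose values on each line are $m,m,m+1$ in some order, for some $m$.
\end{definition}

We borrow the term from the theory of near polygons \cite{DV}. The condition on lines says exactly that $(-2)^\nu$ is balanced. Put
\[
d_D(S):=\min_{F\in\cF}|S\sd F|,
\qquad
\sigma(D):=\sum_{S\subseteq E}(-2)^{d_D(S)}.
\]
The forward implications of the next two propositions are due to Brijder and Hoogeboom \cite{BH2013,BH2014}. For a matroid, $\sigma$ is the Tutte polynomial at $(-1,-1)$; compare \cite{Vertigan}.

\begin{proposition}\label{prop:valuation}
If $D$ is vf-safe, then $d_D$ extends to a valuation. Conversely, the zeros of any valuation on the cube form a vf-safe delta-matroid.
\end{proposition}

\begin{proof}
Write $D\mathbin{\bar*}I=((D+I)*I)+I$. For $x$ as in \eqref{eq:extension}, let $\nu(x)$ be the least size of a feasible set of $(D*Y)\mathbin{\bar*}I$. By \cite[Section~5]{BH2013}, for every delta-matroid $D'$ these least sizes for $D'$, $D'*e$ and $D'\mathbin{\bar*}e$ are $m,m,m+1$ in some order. So $\nu$ is a valuation extending $d_D$.

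Conversely, let $\nu$ be a valuation. Call $x$ a local minimum if it minimizes $\nu$ on every line through it. Suppose that $x$ is a local minimum and that $x'$ is collinear with $x$ and has the same value $m$. Then $x'$ is a local minimum too. Otherwise some line through $x'$ has values $m,m-1,m-1$, while the parallel line through $x$ has values $m,m,m+1$. This gives collinear points with values $m-1$ and $m+1$, which is impossible.

Thus, in any coordinate, two of the three states keep a local minimum locally minimal with the same value. Any two local minima can therefore be moved to a common point, one coordinate at a time. So local minima are global, and the same holds within each face.

Let $F,F'$ be zeros of $\nu$ on the cube, let $u\in F\sd F'$, and suppose that $\nu(F\sd u)=1$. Then $F\sd u$ is not a local minimum of the smallest face containing it and $F'$. Some line through it in this face, say in direction $v$, has values $1,0,0$. Hence $F\sd\{u,v\}$ is a zero, which proves the exchange axiom.

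The indicator function of all zeros is $(-2)^\nu\bmod2$, so it is balanced. Therefore the zeros on the cube form a nonempty family, and each of its twisted duals arises from a valuation by permuting states. All of them are delta-matroids.
\end{proof}

\begin{proposition}\label{prop:sigma}
A delta-matroid $D$ is vf-safe if and only if $|\sigma(D')|\in\{1,2,4,\ldots\}$ for every minor $D'$ of $D$.
\end{proposition}

\begin{proof}
For $e\notin S$, the difference $d_D(S)-d_{D\setminus e}(S)$ is $1$ if $e$ is a coloop and $0$ otherwise \cite[Section~5]{BH2013}. The corresponding statement for contraction follows by twisting. So if $D'$ is the minor on $I$ obtained by contracting $Y$ and deleting the rest, then $d_D(Y\cup S)=k+d_{D'}(S)$ for all $S\subseteq I$, with $k\geq0$ constant. By \eqref{eq:extension}, the balanced extension $\phi$ of $(-2)^{d_D}$ satisfies
\[
|\phi(x)|=2^k|\sigma(D')|.
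\]
If $D$ is vf-safe, then $\phi=(-2)^\nu$ for a valuation $\nu$, and the condition follows. Conversely, the condition allows us to write $|\phi|=2^\nu$. Three signed powers of two sum to zero only if their exponents are $m,m,m+1$. Hence $\nu$ is a valuation, and Proposition~\ref{prop:valuation} applies.
\end{proof}

\subsection{Sums and small examples}

\begin{lemma}\label{lem:sums}
Direct sums and $2$-sums of even vf-safe delta-matroids are even vf-safe delta-matroids.
\end{lemma}

\begin{proof}
Evenness is clear. Let $\nu_i$ be the valuation extending $d_{D_i}$, and put $\phi_i=(-2)^{\nu_i}$. For the direct sum, use the valuation $\nu_1+\nu_2$. For the $2$-sum, consider the balanced function
\[
\phi(x,y)=-\frac13\sum_{a\in\Omega}\phi_1(x,a)\phi_2(a,y),
\]
where $a$ is the state of $p$. As a function of $a$, each $\phi_i$ is $(-2)^{m_i}$ times a permutation of $(1,1,-2)$. Thus $\phi(x,y)$ is $(-2)^{m_1+m_2+1}$ if the two entries $-2$ occur at the same state, and $(-2)^{m_1+m_2}$ otherwise.

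If $x$ is a subset $S$, then by evenness $m_1=0$ means that exactly one of $S$ and $S\cup p$ is feasible in $D_1$, and the entry $-2$ marks the other. The same applies to $D_2$. So $\phi=1$ on the cube exactly at the feasible sets of the $2$-sum. Apply Proposition~\ref{prop:valuation}.
\end{proof}

\begin{lemma}\label{lem:small}
The sporadic matroids are vf-safe. A vf-safe delta-matroid has no $S_4$-, $U_{2,6}$-, $P_6$- or $F_7^-$-minor.
\end{lemma}

\begin{proof}
The value of $\sigma$ is unchanged by twisting, and $\sigma(S_4)=7-16+4=-5$.

All the matroids in question are sparse paving. Suppose that such a matroid $M$ has rank $r$, has $n$ elements, and has $\lambda$ circuit-hyperplanes. Then $d_M(S)=\bigl||S|-r\bigr|$, except at circuit-hyperplanes, where $d_M=2$. Therefore
\[
\sigma(M)=s(r,n)+3\lambda,
\qquad
s(r,n):=\sum_{k=0}^n\binom nk(-2)^{|k-r|}.
\]
For $S(5,6,12)/X\setminus Y$ with $|X|,|Y|\leq2$, the number $\lambda$ counts the blocks containing $X$ and avoiding $Y$. Sets of size $0,1,2,3,4$ lie in $132,66,30,12,4$ blocks respectively, so inclusion--exclusion gives the values in Table~\ref{tab:sigma}.

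A minor of a sporadic matroid is either sporadic or has rank or corank at most $3$. In the latter case it is quaternary by Theorems~\ref{thm:GGK} and~\ref{thm:GOVW}, and hence vf-safe. Both assertions now follow from Proposition~\ref{prop:sigma}.
\end{proof}

\begin{table}[ht]
\centering
\caption{Values of $\sigma$. The sporadic matroids are listed up to duality.}\label{tab:sigma}
\begin{tabular}{@{}lrrrrr@{}}
\toprule
Matroid & $r$ & $n$ & $s(r,n)$ & $\lambda$ & $\sigma$\\
\midrule
$U_{2,6}$ & 2 & 6 & $-5$ & 0 & $-5$\\
$P_6$ & 3 & 6 & $-8$ & 1 & $-5$\\
$F_7^-$ & 3 & 7 & $-13$ & 6 & 5\\
\midrule
$P_8''$ & 4 & 8 & $-26$ & 8 & $-2$\\
Minors of $S(5,6,12)$ & 4 & 8 & $-26$ & 10 & 4\\
 & 4 & 9 & $-46$ & 18 & 8\\
 & 4 & 10 & $-74$ & 30 & 16\\
 & 5 & 10 & $-92$ & 36 & 16\\
 & 5 & 11 & $-166$ & 66 & 32\\
 & 6 & 12 & $-332$ & 132 & 64\\
\bottomrule
\end{tabular}
\end{table}

\section{The decomposition theorem}\label{sec:decomposition}

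In Lemmas~\ref{lem:four}--\ref{lem:find-twin} and Corollary~\ref{cor:parts}, $D$ is an even delta-matroid with no $S_4$-minor. Equivalently, no four-element minor of $D$ has exactly seven feasible sets. We show that a $U_{2,4}$-minor and an odd cycle in a connected fundamental graph together force a $2$-separation.

\subsection{Squares and twins}

A \emph{square} at $B$ is a $B$-feasible set inducing a $4$-cycle in $G_B$. Thus $N$ is a square exactly when $D_B[N]$ is a twist of $U_{2,4}$. For matroids, squares are the smallest of the twirls used in \cite{GGK}.

\begin{lemma}\label{lem:four}
A four-element set that is not a square is $B$-feasible if and only if it induces a graph with an odd number of perfect matchings.
\end{lemma}

\begin{proof}
A graph on four vertices with one perfect matching has a vertex of degree one. So Lemma~\ref{lem:graph}(a) and (b) cover the graphs with at most one perfect matching. The others are $C_4$, $K_4$ minus an edge, and $K_4$. A feasible set of the first kind is a square. A feasible set of the second kind, or an infeasible set of the third kind, has exactly seven $B$-feasible subsets.
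\end{proof}

Let $N$ be a square, let $m\in N$ and let $e\notin N$. We call $e$ a \emph{twin of $m$ on $N$} if its neighbours in $N$ are $m$ and the two neighbours of $m$, and $(N-m)\cup e$ is a square.

\begin{lemma}\label{lem:five}
If $e\notin N$ has a neighbour in each colour class of a square $N$, then $e$ is a twin of some vertex on $N$.
\end{lemma}

\begin{proof}
Label the cycle $1,2,3,4$, and write $i^*$ for the vertex opposite $i$. In
\[
D':=D_B[N\cup e]*\{1,3\},
\]
the feasible sets avoiding $e$ are the six pairs in $N$. The other feasible sets are recorded by
\[
Q=\{i:\{i,e\}\text{ is feasible}\},
\qquad
L=\{i:(N-i)\cup e\text{ is feasible}\}.
\]
The vertex $e$ is adjacent to $i\in\{1,3\}$ exactly when $i^*\in Q$, and to $i\in\{2,4\}$ exactly when $i^*\in L$. So $Q$ and $L$ are nonempty.

If $i\in Q$ and two vertices $j,k$ lie outside $Q$, then exchange from $\{i,e\}$ towards $\{j,k\}$ fails at $i$. Hence $|Q|\geq3$. Twisting by $N$ gives $|L|\geq3$.

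For $i\in Q$, the minor $D'/i$ has $4+|L-i|$ feasible sets. This number is not seven, so $|L|=3$ and $i\in L$. Therefore $Q=L=N-m$ for some $m$, and $e$ is adjacent to every vertex of $N$ except $m^*$. Finally, $((N-m)\cup e)\sd\{1,3\}$ is $(N-m^*)\cup e$ or $\{m^*,e\}$. Both are feasible in $D'$, so $(N-m)\cup e$ is a square.
\end{proof}

\subsection{Recognizing separations}

Fix a partition $(X,Y)$ of $E$. An edge is \emph{crossing} if it joins $X$ to $Y$, and a square is \emph{crossing} if all four of its edges are. Call a feasible set $B$ \emph{good} if there is no crossing square at $B$ and the crossing edges of $G_B$ form a complete bipartite graph on some sets $X'\subseteq X$ and $Y'\subseteq Y$. We take $X'=Y'=\varnothing$ if there is no crossing edge.

The next lemma extends a criterion for matroids from \cite{GGK}. The use of a fixed crossing edge in (c) follows Cunningham's treatment of splits in graphs \cite{Cunningham}.

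\begin{lemma}\label{lem:split}
Let $B$ be feasible.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho(X)=1$ if and only if $G_B$ has no crossing edge.
\item $\rho(X)\leq2$ if and only if $B$ is good.
\item Let $x_0y_0$ be an edge with $x_0\in X$ and $y_0\in Y$. Then $B$ is good if and only if $\rho(\{x_0,x\})=2$ in $D_B[\{x_0,x,y_0,y\}]$ for all $x\in X-x_0$ and $y\in Y-y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix defining $\rho(X)$ for $D*B$ has two diagonal blocks, indexed by even and by odd sets. Suppose that there is a crossing edge. Then both blocks are nonzero, so $\rho(X)\geq2$, and equality means that both have rank one. In that case the odd block shows that the crossing edges form a complete bipartite graph. The even block shows that if $\{x,x',y,y'\}$ is $B$-feasible, with $x,x'\in X$ and $y,y'\in Y$, then $xx'$ is an edge. This proves the forward implications in (a) and (b).

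We next prove (c). Suppose that $B$ is good. On two vertices of $X$ and two of $Y$, the two crossing perfect matchings are both present or both absent. Lemma~\ref{lem:four} therefore gives
\begin{equation}\label{eq:product}
\{x,x',y,y'\}\text{ is $B$-feasible}
\quad\Longleftrightarrow\quad
xx'\text{ and }yy'\text{ are edges}.
\end{equation}
So both blocks have rank one in each restriction in (c).

Conversely, suppose that these restrictions have $\rho=2$. Then $xy$ is an edge exactly when $xy_0$ and $x_0y$ are edges, and no crossing square contains both $x_0$ and $y_0$. Suppose that $\{x,x',y,y'\}$ is a crossing square avoiding $y_0$. The vertex $y_0$ is adjacent to $x$ and $x'$. If it is also adjacent to $y$ or $y'$, then it is a twin of one of them by Lemma~\ref{lem:five}. Otherwise, apply Lemma~\ref{lem:graph}(d) to the edge $y_0x$ and the nonedge $xx'$. In both cases some crossing square contains $x$, $x'$ and $y_0$. In the same way we can introduce $x_0$ while keeping the two vertices in $Y$. This contradiction proves (c).

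We now show that pivots preserve goodness. A pivot on a crossing edge $x_0y_0$ only twists the restrictions in (c), so it preserves goodness. By symmetry, it remains to consider an edge $uv$ inside $X$. If $u\in X'$, choose $y\in Y'$. The pivot on $uv$ is then the crossing pivot on $uy$ followed by the crossing pivot on $vy$.

So assume that $u,v\notin X'$. By Lemma~\ref{lem:graph}(c), the edges meeting $Y$ do not change. If $\{x,x',y,y'\}$ becomes a crossing square, then $\{u,v,x,x',y,y'\}$ is $B$-feasible and $yy'$ is a nonedge. By Lemma~\ref{lem:graph}(d), some $\{x,w,y,y'\}$ with $w\in X$ is $B$-feasible, contrary to \eqref{eq:product}. Hence, if one feasible set is good, all of them are.

Assume that all feasible sets are good. For $S\subseteq X$, put
\[
R(S)=\{T\subseteq Y:S\cup T\in\cF\}.
\]
We claim that
\begin{equation}\label{eq:rows}
R(S)\cap R(S')\neq\varnothing
\quad\Longrightarrow\quad
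R(S)=R(S').
\end{equation}
Take $T$ in the intersection. Since $S\cup T$ and $S'\cup T$ are joined by pivots inside $X$, we may assume that $S\sd S'$ is an edge of $G_{S\cup T}$. By \eqref{eq:product}, it remains an edge after pivots inside $Y$. So $R(S)\subseteq R(S')$, and \eqref{eq:rows} follows by symmetry.

If $G_B$ has no crossing edge, then by Lemma~\ref{lem:graph}(c) no fundamental graph has one. By \eqref{eq:rows}, the family $R(F\cap X)$ is then the same for all feasible $F$, so $\rho(X)=1$.

Otherwise every $G_F$ has a crossing edge $xy$, with $x\in X$. Consider
\[
\Pi(F)=\bigl\{R(F\cap X),\ R((F\cap X)\sd x)\bigr\}.
\]
The same $y$ serves for every choice of $x$, so \eqref{eq:rows} shows that $\Pi(F)$ is well defined. A crossing pivot interchanges its two members. A pivot on an edge avoiding $X'\cup Y'$ keeps the edge $xy$, and so preserves both members by \eqref{eq:rows}. Every other pivot is a composition of crossing pivots. Thus $\Pi$ is constant, there are at most two distinct nonzero rows, and $\rho(X)\leq2$.
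\end{proof}

\begin{corollary}\label{cor:parts}
If $D$ is not $3$-connected, then it is a direct sum or $2$-sum of two delta-matroids isomorphic to twists of proper minors of $D$.
\end{corollary}

\begin{proof}
Take a $1$- or $2$-separation $(X,Y)$ and a feasible set $B$. If $\rho(X)=1$, then $D*B$ is the direct sum of $D_B[X]$ and $D_B[Y]$. Otherwise there is a crossing edge $xy$ and both blocks have rank one. For $S\subseteq X$ and $T\subseteq Y$, the set $S\cup T$ is then $B$-feasible exactly when both $S$ and $T$ are, or both $S\cup y$ and $T\cup x$ are. So $D*B$ is the $2$-sum of $D_B[X\cup y]$ and $D_B[Y\cup x]*x$, with $y$ in the first and $x$ in the second renamed $p$. Now twist back by $B$.
\end{proof}

\subsection{From a twin to a separation}

\begin{lemma}\label{lem:twin-split}
Suppose that $e$ is a twin of $m$ on a square $N$ at $B$. Then $D$ has a $2$-separation $(X,Y)$ with $m,e\in X$ and $N-m\subseteq Y$.
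\end{lemma}

\begin{proof}
We use induction on $|E|$. Let the cycle on $N$ be $m,a,b,c$, and put $N'=(N-m)\cup e$. The hypotheses and conclusion are symmetric in $m$ and $e$. If these vertices have the same neighbours outside $\{m,e\}$, then Lemma~\ref{lem:split}(b) shows that $X=\{m,e\}$ works.

Otherwise some $v\notin N\cup e$ is adjacent to exactly one of them. We first arrange that $v$ is adjacent to $a$. If it is not, pivot on $me$. The first case, applied to $D_B[N\cup e]$, shows that its rows indexed by $\varnothing$ and $\{m,e\}$ coincide, as do those indexed by $\{m\}$ and $\{e\}$. So the pivot does not change this restriction. Afterwards $v$ is still adjacent to exactly one of $m$ and $e$. It is also adjacent to $a$, because $\{m,e,v,a\}$ was $B$-feasible by Lemma~\ref{lem:graph}(b).

We may thus assume that $v$ is adjacent to $e$ and $a$, but not to $m$. By Lemma~\ref{lem:five}, it is a twin of $e$ or of $a$ on $N'$. In the second case its neighbours in $N$ are exactly $a$ and $b$, contrary to the same lemma. So $v$ is a twin of $e$ on $N'$.

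By induction, $D_B[E-m]$ has a $2$-separation with a side $X_1$ containing $e,v$ and avoiding $a,b,c$. Likewise, $D_B[E-v]$ has one with a side $X_2$ containing $e,m$ and avoiding $a,b,c$. Put
\[
X=X_1\cup X_2,\qquad Y=E-X.
\]
For $x\in X-e$ and $y\in Y-a$, one of these two separations has $e,x$ on one side and $a,y$ on the other. Hence $\rho(\{e,x\})=2$ in $D_B[\{e,x,a,y\}]$. Lemma~\ref{lem:split}, with the crossing edge $ea$, gives $\rho(X)=2$.
\end{proof}

\subsection{Finding a twin}

\begin{lemma}\label{lem:find-twin}
Suppose that $D$ has no $1$-separation and is neither binary nor a twist of a matroid. Then, at some feasible set, a vertex of a square has a twin on that square.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:BD}, there is a square $N$ at some $B$. The graph $G_B$ is connected by Lemma~\ref{lem:split}(a), and is not bipartite by Lemma~\ref{lem:graph}(e). Add vertices to $N$ one at a time, keeping the induced graph connected. We obtain $W\supseteq N$ and $v\notin W$ such that $G_B[W]$ is connected and bipartite, while $G_B[W\cup v]$ is not bipartite.

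Replace $D$ by $D_B[W\cup v]$ and $B$ by $\varnothing$. We will pivot only inside $W$. By the same two lemmas, the graph on $W$ stays connected and bipartite, and $v$ always has neighbours in both colour classes.

Let $\{p,p'\}$ and $\{q,q'\}$ be the colour classes of a square $N\subseteq W$. We claim that the feasible set and the square can be changed so that $v$ has a neighbour in the first class, and still has one in the second class if it had one before. Applying the claim once for each class, and then Lemma~\ref{lem:five}, will finish the proof.

Choose a shortest path of odd length in $G_B[W]$ from a neighbour $r$ of $v$ to $\{q,q'\}$. Suppose that it has length at least three, and begins $r,c,r'$. Then $r,c\notin N$, and $r$ has no neighbour in $N$ and none on the path except $c$. Also, $vr'$ is a nonedge.

Pivot on $rc$. By Lemma~\ref{lem:graph}(b), this preserves the square $N$ and the part of the path starting at $r'$. It creates the edge $vr'$, since $c$ is the only neighbour of $r'$ in $\{r,c,v,r'\}$. By Lemma~\ref{lem:graph}(c), the neighbours of $q$ and $q'$ do not change. We have shortened the path, so we may assume that $r$ is adjacent to $q$.

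If $r\in\{p,p'\}$, the claim holds. Otherwise, if $r$ is adjacent to $q'$, then Lemma~\ref{lem:graph}(d) gives a square $\{r,w,q,q'\}$ with $w\in\{p,p'\}$, and the claim holds again.

In the remaining case, $q$ is the only neighbour of $r$ in $N$. Pivot on $rq$, obtaining $B'$. Let $S\subseteq N-q$. By Lemma~\ref{lem:graph}(b), $S$ is $B'$-feasible exactly when it is $B$-feasible. By definition, $S\cup r$ is $B'$-feasible exactly when $S\cup q$ is $B$-feasible. So there is a square at $B'$ with classes $\{p,p'\}$ and $\{r,q'\}$. In the new graph, $vr$ is an edge exactly when $vq$ was, and the neighbours of $q'$ are unchanged. Finally, $vp$ is now an edge, since $\{r,q,v,p\}$ induced a path in $G_B$, unless $vp$ was already an edge, in which case no change was needed. This proves the claim.
\end{proof}

\begin{theorem}[Decomposition theorem]\label{thm:decomposition}
A $3$-connected even delta-matroid has no $S_4$-minor if and only if it is binary or a twist of a matroid. Consequently, every even delta-matroid with no $S_4$-minor is built from even binary delta-matroids and twists of matroids by direct sums and $2$-sums.
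\end{theorem}

\begin{proof}
The delta-matroid $S_4$ is not binary, and it has a fundamental graph that is not bipartite. So binary delta-matroids and twists of matroids have no $S_4$-minor. The converse follows from Lemmas~\ref{lem:find-twin} and~\ref{lem:twin-split}. The last assertion follows by induction from Corollary~\ref{cor:parts}.
\end{proof}

\section{The structure theorem}\label{sec:structure}

\begin{theorem}[Structure theorem]\label{thm:main}
For an even delta-matroid $D$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D$ is vf-safe.
\item $D$ has no $S_4$-, $U_{2,6}$-, $P_6$- or $F_7^-$-minor.
\item $D$ is built by direct sums and $2$-sums from even binary delta-matroids, twists of quaternary matroids, and twists of sporadic matroids.
\end{enumerate}
If these conditions hold and $D$ is $3$-connected, then $D$ itself is of one of the three kinds in \textup{(iii)}.
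\end{theorem}

\begin{proof}
Lemmas~\ref{lem:quaternary}, \ref{lem:sums} and~\ref{lem:small} show that (iii) implies (i) and that (i) implies (ii).

Assume (ii). By Corollary~\ref{cor:parts} and induction, it suffices to treat the case that $D$ is $3$-connected. By Theorem~\ref{thm:decomposition}, either $D$ is binary or it is a twist of a matroid $M$. In the latter case $M$ is $3$-connected. Matroid duality is a twist, so $M$ has none of the five minors in Theorem~\ref{thm:GOVW}. Hence $M$ is quaternary or sporadic.
\end{proof}

No member of the list in (ii) is redundant, since their proper minors are quaternary by Lemma~\ref{lem:BD} and Theorem~\ref{thm:GGK}. The decomposition theorem also extends Theorem~\ref{thm:GGK} itself.

\begin{corollary}\label{cor:quaternary}
An even delta-matroid is quaternary if and only if it has no $S_4$-, $U_{2,6}$-, $P_6$-, $F_7^-$-, $P_8$- or $P_8''$-minor.
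\end{corollary}

\begin{proof}
Necessity follows from Lemmas~\ref{lem:quaternary} and~\ref{lem:small} and Theorem~\ref{thm:GGK}. For $3$-connected delta-matroids, sufficiency follows from Theorems~\ref{thm:decomposition} and~\ref{thm:GGK}. Otherwise use induction. Direct sums are represented by block diagonal matrices.

For a $2$-sum, keep the notation of Corollary~\ref{cor:parts}, and write $D_B[X\cup y]=D(A_1)$ and $D_B[Y\cup x]=D(A_2)$. Both matrices have zero diagonal. Let $A$ be the Hermitian matrix with diagonal blocks $A_1[X]$ and $A_2[Y]$, and with $A_{ij}=(A_1)_{iy}(A_2)_{xj}$ for $i\in X$ and $j\in Y$. Then
\[
\det A[S\cup T]=\det A_1[S]\det A_2[T]+\det A_1[S\cup y]\det A_2[T\cup x],
\]
so $D*B=D(A)$.
\end{proof}

\begin{corollary}\label{cor:count}
Among the even vf-safe delta-matroids on $\{1,\ldots,n\}$, the proportion that are not binary is $O(\theta^n)$, where $\theta=2\sqrt2/3<1$.
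\end{corollary}

\begin{proof}
Put $a_n=2^{\binom n2}$. Simple graphs give $a_n$ distinct even binary delta-matroids. Every even binary delta-matroid $D(A)*B$ is determined by the row space of $(I\mid A)$, with the two columns of each element of $B$ interchanged. This is a maximal totally singular subspace of a hyperbolic quadratic space of dimension $2n$ over $\Ftwo$. There are $\prod_{i=0}^{n-1}(2^i+1)=O(a_n)$ such subspaces.

There are $O(4^{n^2/4})$ subspaces of $\Ffour^n$. By scaling coordinates, each connected quaternary matroid arises from at least $3^{n-1}$ of them. So the number of twists of these matroids is $O(2^n3^{-n}4^{n^2/4})=O(\theta^na_n)$. By Theorem~\ref{thm:main}, our class has $O(a_n)$ members that are $3$-connected, of which $O(\theta^na_n)$ are not binary.

Let $t_n$ count all members. For $n\geq4$, a member that is not $3$-connected has a $2$-separation, because moving one element across a partition at most doubles $\rho$. Choose a $2$-separation $(X,Y)$ with $k=|X|$ minimum. If $\rho(X)=1$, then $k=2$. Otherwise the part of the $2$-sum on $X\cup p$ has no $2$-separation, since its side avoiding $p$ would contradict minimality. Either way, there are $O(a_{k+1})$ choices for the part containing $X$ and at most $t_{n-k+1}$ for the other part.

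Since $a_{k+1}a_{n-k+1}=2^{n-k(n-k)}a_n$, the number of members that are not $3$-connected is
\[
O\Biggl(\sum_{2\leq k\leq n/2}\binom nk a_{k+1}t_{n-k+1}\Biggr)
=O(n^22^{-n}a_n)\max_{m<n}\frac{t_m}{a_m}.
\]
It follows by induction that $t_n/a_n$ is bounded. The displayed quantity is then $O(\theta^na_n)$.
\end{proof}

For binary $D$, evenness of $D$, $D+E$ and $(D*E)+E$ is equivalent to having all seven Fano properties \cite{LJY}. Outside the quaternary class, these three conditions single out one matroid.

\begin{corollary}\label{cor:golay}
Let $D$ be $3$-connected, vf-safe and not quaternary. If $D$, $D+E$ and $(D*E)+E$ are even, then $D$ is isomorphic to a twist of $S(5,6,12)$. The matroid $S(5,6,12)$ satisfies all these hypotheses.
\end{corollary}

\begin{proof}
Over $\Ftwo$, put $P=\sum_{F\in\cF}\prod_{e\notin F}z_e$. Then $D$ is even exactly when $\sum_e z_e\partial_eP\in\{0,P\}$, and loop complementation at $e$ substitutes $z_e+1$ for $z_e$. So, for even $D$, the set system $D+E$ is even exactly when $\sum_e\partial_eP=0$. This says that every set $S$ has an even number of feasible subsets of size $|S|-1$. Dually, $(D*E)+E$ is even exactly when every $S$ has an even number of feasible supersets of size $|S|+1$. In $S(5,6,12)$ these numbers are $0$ or $6$, which gives the last assertion.

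Under the hypotheses, $D$ is a twist of a sporadic matroid $M$, and every set is at distance one from an even number of bases of $M$. Hence all circuits and cocircuits of $M$ are even. Since $M$ has a circuit-hyperplane, its rank $r$ and corank $n-r$ are even. So there is no circuit of size $r+1$, and every $(r+1)$-set contains exactly one circuit-hyperplane. Thus $\lambda(n-r)=\binom n{r+1}$, and the same holds for the dual. Among the sporadic entries of Table~\ref{tab:sigma} with $r$ and $n$ even, only the last satisfies this equation.
\end{proof}

\section{Counterexamples without evenness}\label{sec:odd}

By Theorem~\ref{thm:main}, a $3$-connected even vf-safe delta-matroid with more than $12$ elements is quaternary. We show that no bound of this kind holds without evenness.

Identify $0,1,\infty$ with the nonzero vectors $(1,0),(0,1),(1,1)$ of $K=\Ftwo^2$. For distinct $e,e'\in E$ and $x\in\Omega^{E-\{e,e'\}}$, put
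\[
\Delta(x)=\det\bigl(f_D(x,a,b)\bigr)_{a,b\in\{0,1\}}.
\]
This is a Rayleigh difference. The next observation is the elementary direction of a criterion of Al Ahmadieh and Vinzant \cite{AV}.

\begin{lemma}\label{lem:norm}
If $D$ is quaternary, then $\Delta=g\bar g$ for a balanced function $g$ with values in $\Ffour$.
\end{lemma}

\begin{proof}
We may assume that $D=D(A)$. At a point with coordinates $(\alpha_i,\beta_i)\in K$, the value of $f_D$ is $\det(\diag(\alpha)+\diag(\beta)A)$. Treat the $\alpha_i$ as indeterminates and set all $\beta_i=1$. The Desnanot--Jacobi identity gives $\Delta=g\bar g$, where $g$ is the minor omitting row $e$ and column $e'$. Homogenizing makes $g$ linear in each remaining pair $(\alpha_i,\beta_i)$, and hence balanced.
\end{proof}

\begin{theorem}\label{thm:odd}
On an $n$-element set there are at least $(1-o(1))2^{\binom{n-3}2}$ delta-matroids that are $3$-connected and vf-safe but not quaternary.
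\end{theorem}

\begin{proof}
Choose $u_1,\ldots,u_6\in\mathbb R^5$ with sum zero and $\langle u_i,u_j\rangle=\delta_{ij}-\frac16$, and put $u_{ij}=-u_i-u_j$. For $2$-subsets $L,L'$ of $\{1,\ldots,6\}$,
\begin{equation}\label{eq:inner}
3\langle u_i,u_L\rangle=
\begin{cases}-2,&i\in L,\\1,&i\notin L,\end{cases}
\qquad
3\langle u_L,u_{L'}\rangle=
\begin{cases}4,&L=L',\\-2,&L\cap L'=\varnothing,\\1,&\text{otherwise}.\end{cases}
\end{equation}
These $21$ vectors encode the classical and ovoidal valuations of the generalized quadrangle of order two; compare \cite{DV}. We construct two balanced functions from them and take their inner product.

\smallskip\noindent\emph{The first function.}
Let $\Phi$ be the balanced function on $\Omega^3$ that equals $u_6$ at the points of odd weight in the cube and satisfies
\[
\Phi(000)=u_{16},\quad\Phi(011)=u_{26},\quad\Phi(101)=u_{36},\quad\Phi(110)=u_{46}.
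\]
If one coordinate is $\infty$ and the other two range over $\{0,1\}$, then $\Phi$ takes the values $u_1,\ldots,u_4$. The remaining values are $\Phi(\infty\infty\infty)=u_{56}$ and
\begin{align*}
\Phi(0\infty\infty)&=u_{12},&\Phi(\infty0\infty)&=u_{13},&\Phi(\infty\infty0)&=u_{14},\\
\Phi(1\infty\infty)&=u_{34},&\Phi(\infty1\infty)&=u_{24},&\Phi(\infty\infty1)&=u_{23}.
\end{align*}

\smallskip\noindent\emph{The second function.}
Give $K$ its nonzero alternating form. The $15$ Lagrangian subspaces of $K^2$ can be labelled by the $2$-subsets of $\{1,\ldots,6\}$ so that two of them meet in dimension one exactly when their labels are disjoint \cite[Section~6.1]{PT}. Thus $3\langle u_L,u_{L'}\rangle=(-2)^{\dim(L\cap L')}$, where we identify subspaces with their labels.

Nine of these subspaces are \emph{products} of two one-dimensional subspaces of $K$. The other six are graphs of invertible maps $K\to K$. Two distinct graphs meet nontrivially exactly when the maps induce permutations of $\Omega$ of opposite parity, so their labels form two disjoint triangles. We may therefore assume that the products are the pairs joining $\{1,5,6\}$ to $\{2,3,4\}$, and that $\langle(1,0)\rangle\oplus\langle(1,0)\rangle$ has label $12$.

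Let $A$ be the adjacency matrix of a graph on $V=Y\cup\{s,t\}$, where $|Y|=n-3$. Assume that for every $4$-set $Q$ there are six pairwise nonadjacent vertices outside $Q$ whose neighbourhoods in $Q$ are its six pairs. Almost all graphs have this extension property. The isotropic system \cite{Bouchet1987iso}
\[
W=\bigl\{((A\xi)_v,\xi_v)_{v\in V}:\xi\in\Ftwo^V\bigr\}
\]
is a Lagrangian subspace of $K^Y\oplus K^2$. For $y\in\Omega^Y$, put $\Lambda_y=\bigoplus_{v\in Y}\langle y_v\rangle$. By symplectic reduction, the projection of $W\cap(\Lambda_y\oplus K^2)$ to $K^2$ has a Lagrangian image $L(y)$. Let $k(y)$ be the dimension of its kernel, and put
\[
\Psi(y)=(-2)^{k(y)}u_{L(y)}.
\]
For every Lagrangian $L\subseteq K^2$,
\[
3\langle u_L,\Psi(y)\rangle=(-2)^{\dim(W\cap(\Lambda_y\oplus L))}.
\]
Reduction to a single copy of $K$ shows that the exponent has values $m,m,m+1$ on each line. Since the $u_L$ span $\mathbb R^5$, the function $\Psi$ is balanced.

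By \eqref{eq:inner}, the balanced function $3\langle\Phi(x),\Psi(y)\rangle$ equals $(-2)^{\nu(x,y)}$ with $\nu\geq0$. For $x=0\infty\infty$ and a subset $y$ of $Y$, the value of $\nu$ is the nullity of $A[y]$. So $\nu$ is a valuation. By Proposition~\ref{prop:valuation}, it defines a vf-safe delta-matroid $D$ on $n$ elements, and $f_D$ determines $A[Y]$. This gives the required number of examples.

\smallskip\noindent\emph{A five-dimensional face.}
Fix distinct $e,e'\in Y$, and put $Q=\{e,e',s,t\}$. Giving a vertex $z$ the state $0$ imposes $\xi_z=0$, and giving it the state $\infty$ imposes $\xi_z=(A\xi)_z$. Give the state $\infty$ to some of the six vertices associated with $Q$, and the state $0$ to all other vertices outside $Q$. Eliminating a vertex in state $\infty$ toggles the adjacency of its two neighbours in $Q$, and their diagonal entries. We can thus arrange that the only edges left are $es$ and $e't$.

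On the resulting face, $k(y)=0$ and $L(y)$ runs through the nine products as the states of $e,e'$ vary. For fixed $x\in\Omega^3$, the function $f_D$ is a bilinear form in these two states. By \eqref{eq:inner}, it takes the value $1$ four times if $\Phi(x)=u_L$ for a product $L$, and six times otherwise. Its rank is one in the first case and two in the second. So the zeros of $\Delta$ on this copy of $\Omega^3$ are exactly
\begin{equation}\label{eq:zeros}
011,\quad101,\quad110,\quad0\infty\infty,\quad\infty0\infty,\quad\infty\infty0.
\end{equation}
By \eqref{eq:extension}, the values of a balanced function $g\colon\Omega^3\to\Ffour$ at these six points sum to $g(000)$. Since $\Delta(000)\neq0$, Lemma~\ref{lem:norm} shows that $D$ is not quaternary.

\smallskip\noindent\emph{Connectivity.}
If $D$ is not $3$-connected, it has a $2$-separation. Choose $e,e'$ so that this separation divides the five free coordinates above into a pair $J$ and a triple. Balanced extension does not increase rank, so the corresponding matrix of $f_D$ on the face has rank at most two.

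Suppose that $J$ contains both or neither of $e,e'$. Set a coordinate of $x$ outside $J$ to $\infty$. Varying the other two gives the indicator functions of $1\notin L$, $2\notin L$ and $3\notin L$ on the nine products. These are linearly independent, a contradiction.

If $J$ contains exactly one of $e,e'$, then the $2\times2$ matrix defining $\Delta$ is a product of two $2\times2$ matrices. One depends on a single coordinate of $x$, and the other on the remaining two. The zeros of $\Delta$ then form a union of lines, contrary to \eqref{eq:zeros}. Hence $D$ is $3$-connected.
\end{proof}

For $n>12$, Theorem~\ref{thm:main} and Lemma~\ref{lem:quaternary} show that these delta-matroids have no even twisted dual. We leave open whether almost all vf-safe delta-matroids are quaternary.

\end{document}
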